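\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\def\cx{{\mathcal X}}
\def\cg{{\mathcal G}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\fz{\infty}
\def\az{\alpha}
\def\bz{\beta}
\def\gz{\gamma}
\def\dz{\delta}
\def\ez{\epsilon}
\def\lz{\lambda}
\def\sz{\sigma}
\def\tz{\theta}
\def\vz{\varphi}
\def\ls{\lesssim}
\def\wz{\widetilde}
\def\fin{{\mathrm{fin}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Atomic and Radial Maximal Characterizations of Localized
Hardy Spaces $H^1$ without Reproducing Formulae
\footnotetext{{\it 2020 Mathematics Subject Classification}. Primary 42B30;
Secondary 42B25, 42B35.
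\endgraf{\it Key words and phrases.} Doubling measure, admissible function,
Hardy space, radial maximal function, atom.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
{\bf Abstract.} Let $\cx$ be a metric space with an infinite doubling measure
and let $\rho$ be an admissible function on $\cx$. This paper gives a short,
self-contained proof of the theorem of Yang and Zhou that the localized Hardy
space $H^1_\rho(\cx)$ is characterized by atoms and by the radial maximal
function of any approximation of the identity. The radial characterization comes
from iterating the remainders $I-S_k^\ast$ on a test function, and one kernel
estimate takes care of the localization. The only result of harmonic analysis
that is quoted is the Hardy--Littlewood maximal theorem. As applications, the
characterizations by finite sums of atoms and by kernels of Schr\"odinger type
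are recovered.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Much of the usefulness of the Hardy space $H^1({\mathbb R}^n)$ comes from the fact
that it can be described by a single radial maximal function, by the grand
maximal function, or by atoms; see \cite{fs,la}. Goldberg \cite{g} developed the
corresponding theory at a fixed scale. For Schr\"odinger operators with reverse
H\"older potentials, Dziuba\'nski and Zienkiewicz \cite{dz} found that the
appropriate scale $\rho(x)$ varies with the point $x$.

Yang and Zhou \cite{yz} isolated the property of $\rho$ that matters, which they
called admissibility. On an RD-space $\cx$ of infinite measure they proved that
\begin{equation}\label{1.1}
\|G_\rho f\|_{L^1(\cx)}\sim\|f\|_{H^{1,q}_\rho(\cx)}\sim\|S^+_\rho f\|_{L^1(\cx)},
\end{equation}
where $G_\rho$ and $S^+_\rho$ are the grand and the radial maximal operators
truncated at the scale $\rho$, and $H^{1,q}_\rho(\cx)$ is an atomic space. Their
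proof of the first equivalence rests on the radial and atomic characterizations
of the global space $H^1(\cx)$ from \cite{gly1,gly2}. Their proof of the second
rests on the discrete Calder\'on reproducing formula of \cite{hmy,gly1}, together
with a splitting of dyadic cubes according to the size of $\rho$.

Several routes to radial characterizations on metric spaces are now known.
Reproducing formulae are also the main tool in \cite{yz2,hh,hyy}; in the last two
papers they are built from wavelets and reverse doubling is removed. Uchiyama
\cite{u} expanded a H\"older function in nonnegative kernels by successive
approximation; see also \cite{gly2} and the local version of Martini, Meda and
Vallarino \cite{mmv}. This involves an inductive choice of signs, sample points
depending on $f$, and a Carleson embedding. Song and Yan \cite{sy}, and Bui, Duong
and Ly \cite{bdl} for variable scales, use the functional calculus of a
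self-adjoint operator. Recently, Li, Liang, Wick and Wu \cite{llww} treated spline
averages by martingale methods. The last three methods require structure which
the kernels in \eqref{1.1}, being complex-valued and unrelated from one scale to
the next, need not have.

The purpose of this paper is to prove \eqref{1.1}, for all the distributions,
kernels and exponents allowed in \cite{yz}, directly from the definitions. We use
no reproducing formula, dyadic cubes or sample points, and no earlier theorem on
Hardy spaces. The paper is arranged in the following way.

In Section \ref{s2}, we fix the definitions and prove the elementary facts that
we need. These are standard in substance; compare \cite{ms,hmy,yz}.

In Section \ref{s3}, we show that truncating a maximal operator at the scale
$\rho$ amounts, up to an integrable error, to replacing $f$ by $f-Kf$, where $K$
averages at that scale (see Proposition \ref{p3.1} below). The idea of subtracting
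an average is from \cite{g} and \cite[Theorem 3.1]{yz}. The point here is that the
comparison is two-sided and holds for each test function separately, so that it
removes $\rho$ from both halves of \eqref{1.1} at once. The atoms (see Theorem
\ref{t3.2} below) then come from the level-set method of Latter \cite{la} and
Mac\'ias and Segovia \cite{ms}, which we arrange as the one-line formula
\eqref{3.5}.

The key step is in Section \ref{s4}, where we obtain the radial characterization
(see Theorem \ref{t4.1} below). Applying $I-S_k^\ast$ to a test function along an
arithmetic progression of indices $k$ makes it tend to zero geometrically, and
the resulting telescoping sum replaces the reproducing formula. This can be seen
as a linear version of Uchiyama's successive approximation. We combine it with
the absorption device of Str\"omberg and Torchinsky \cite[Chapter V]{st}, also
used in \cite{sy}. The quantity absorbed is the norm of $f$ on one space of test
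functions, which is trivially finite.

In Section \ref{s5}, we deduce the two remaining characterizations of
$H^1_\rho(\cx)$ in \cite{yz}. That section is not needed for \eqref{1.1}. Theorems
\ref{t3.1}, \ref{t3.2}, \ref{t4.1}, \ref{t5.1} and \ref{t5.2} below contain,
respectively, Theorems 3.1, 3.2(i), 4.1, 3.2(ii) and 4.2 of \cite{yz}.

We end with some notation. By $A\ls B$ we mean $A\le CB$, where $C$ depends only
on the fixed exponents and the constants in the hypotheses, and $A\sim B$ means
$A\ls B\ls A$. We write $\|\cdot\|_q$ for the norm of $L^q(\cx)$, $\chi_E$ for the
characteristic function of $E$, $a\wedge b\equiv\min\{a,b\}$ and
$a_+\equiv\max\{a,0\}$. Integrals are over $\cx$ unless otherwise indicated.

\section{Preliminaries}\label{s2}

Throughout, $(\cx,d)$ is a metric space and $\mu$ is a regular Borel measure with
$\mu(\cx)=\fz$. We assume that the measures $V_r(x)\equiv\mu(B(x,r))$ of open balls
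are finite and positive, and that $V_{\lz r}(x)\ls\lz^nV_r(x)$ for some $n>0$ and all
$\lz\ge1$. Every RD-space considered in \cite{yz} is of this kind. Put
$V(x,y)\equiv\mu(B(x,d(x,y)))$ and, for $t,\gz>0$,
$$p_t^\gz(x,y)\equiv\frac1{V_t(x)+V(x,y)}\left[\frac t{t+d(x,y)}\right]^\gz.$$
By doubling, $V_t(x)+V(x,y)\sim V_{t+d(x,y)}(x)\sim V_{t+d(x,y)}(y)$. Hence
$p_t^\gz(x,y)\sim p_t^\gz(y,x)$, and $p_t^\gz(x,y')\sim p_t^\gz(x,y)$ when
$d(y,y')\le[t+d(x,y)]/2$. Summing over dyadic annuli gives
\begin{equation}\label{2.1}
\int p_t^\gz(x,y)|g(y)|\,d\mu(y)\ls Mg(x),\qquad \int p_t^\gz(x,y)\,d\mu(y)\ls1.
\end{equation}
Here $M$ is the Hardy--Littlewood maximal operator, which is of weak type $(1,1)$
and bounded on $L^q(\cx)$ for $q\in(1,\fz]$; see \cite[Chapter 2]{h}.

\subsection{Admissible functions and partitions of unity}

\begin{defn}
A positive measurable function $\rho$ on $\cx$ is \emph{admissible} if, for some
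$\nu\in(0,1)$ (written $1/(1+k_0)$ in \cite{yz}) and all $x,y\in\cx$,
\begin{equation}\label{2.2}
\rho(x)\ls[\rho(y)]^\nu[\rho(y)+d(x,y)]^{1-\nu}.
\end{equation}
\end{defn}

\begin{lem}\label{l2.1}
Let $\rho$ be admissible.

{\rm(i)} If $d(x,y)\le A\rho(y)$, then $\rho(x)\sim\rho(y)$, with constants depending
on $A$. In particular, $\rho$ is bounded away from zero on bounded sets.

{\rm(ii)} If $d(x,y)\ge\rho(y)$, then $\rho(x)/d(x,y)\ls[\rho(y)/d(x,y)]^\nu$.

{\rm(iii)} The function $\rho_0(x)\equiv\inf_y[\rho(y)+d(x,y)]$ is $1$-Lipschitz and
$\rho_0\le\rho\ls\rho_0$.
\end{lem}

\begin{proof}
From \eqref{2.2} we read off (ii) and $\rho(x)\ls\rho(y)+d(x,y)$. The latter gives
(iii), and $\rho(x)\ls\rho(y)$ in (i). Exchanging $x$ and $y$ in \eqref{2.2} then
gives $\rho(y)\ls[\rho(x)]^\nu[\rho(y)]^{1-\nu}$, which is the other half of (i).
\end{proof}

The following Whitney partition will be applied to constants, to multiples of
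$\rho_0$ and to distance functions. We call $\psi$ a \emph{bump on} $B(x,r)$ if it
is supported in $B(x,r)$, $|\psi|\le1$, and its Lipschitz constant is $\ls1/r$.

\begin{lem}\label{l2.2}
Let $\dz:\cx\to[0,\fz)$ be $1$-Lipschitz and $\Omega\equiv\{\dz>0\}$. There are
countably many balls $B_i\equiv B(x_i,r_i)$, with $r_i\equiv\dz(x_i)/2$, and bumps
$\psi_i\ge0$ on $B_i$ such that
$$r_i<\dz<3r_i\ \text{on}\ B_i,\qquad\sum_i\chi_{B_i}\ls\chi_\Omega,\qquad
\sum_i\psi_i=\chi_\Omega,\qquad\int\psi_i\,d\mu\sim\mu(B_i).$$
Every $B_i$ which meets a ball $B(x,r)$ lies in $B(x,3[r+\dz(x)])$, and there are
only finitely many such $i$ if $\inf_{B(x,r)}\dz>0$.
\end{lem}

\begin{proof}
Take a maximal disjoint family of balls $B(x_i,\dz(x_i)/9)$ with $x_i\in\Omega$; it
is countable because $\mu$ is $\sz$-finite. For each $y\in\Omega$ there is an $i$ with
$9d(y,x_i)<\dz(y)+\dz(x_i)\le2\dz(x_i)+d(y,x_i)$, so that $d(y,x_i)<r_i/2$. The
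Lipschitz condition gives $r_i<\dz<3r_i$ on $B_i$, and hence the stated inclusion.
The balls $B_i$ containing a point $y$ have $r_i\sim\dz(y)$, so disjointness and
doubling bound their number. The finiteness assertion follows in the same way.
Let $\tz_i\equiv(3/4-d(\cdot,x_i)/r_i)_+$. Then $\sum_l\tz_l\sim1$ on $\Omega$, and
this sum has Lipschitz constant $\ls1/r_i$ on $B_i$. Since $\tz_i$ vanishes outside
$B(x_i,3r_i/4)$, the functions $\psi_i\equiv\tz_i/\sum_l\tz_l$, extended by zero,
have the required properties.
\end{proof}

With $\dz$ we associate the operator
\begin{equation}\label{2.3}
P_\dz g\equiv g\chi_{\cx\setminus\Omega}+\sum_im_i(g)\psi_i,\qquad
m_i(g)\equiv\frac{\int g\psi_i\,d\mu}{\int\psi_i\,d\mu}.
\end{equation}
It is a contraction on $L^1(\cx)$ and on $L^\fz(\cx)$, and it preserves integrals.
If $\Omega=\cx$, its kernel is $\sum_i\psi_i(x)\psi_i(y)/\int\psi_i\,d\mu$.

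\subsection{Test functions and Hardy spaces}

\begin{defn}
For $x\in\cx$, $t,\gz>0$ and $\bz\in(0,1]$, the norm of $\vz$ in $\cg(x,t,\bz,\gz)$ is
the least $C$ such that, whenever $d(y,y')\le[t+d(x,y)]/2$,
$$|\vz(y)|\le Cp_t^\gz(x,y),\qquad
|\vz(y)-\vz(y')|\le C\left[\frac{d(y,y')}{t+d(x,y)}\right]^\bz p_t^\gz(x,y).$$
We call these the size and the regularity conditions. Fix $o\in\cx$ and put
$\cg(\bz,\gz)\equiv\cg(o,1,\bz,\gz)$. For $0<\bz,\gz<\ez<1$, the closure of
$\cg(\ez,\ez)$ in $\cg(\bz,\gz)$ is denoted by $\cg^\ez_0(\bz,\gz)$.
\end{defn}

We abbreviate the norm of $\cg(x,t,\bz,\gz)$ to $\|\cdot\|_{x,t}$. For all exponents,
\begin{equation}\label{2.4}
\|\psi\|_{x,t}\ls V_t(y)\quad\text{if $\psi$ is a bump on $B(y,t)$ and $d(x,y)<3t$}.
\end{equation}

\begin{defn}\label{d2.3}
Let $\ez_1\in(0,1]$ and $\ez_2>0$. Kernels $\{S_k\}_{k\in\zz}$ form an
\emph{approximation of the identity of order} $(\ez_1,\ez_2)$ if $S_k(x,\cdot)$ and
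$S_k(\cdot,x)$ are bounded in $\cg(x,2^{-k},\ez_1,\ez_2)$ uniformly in $k$ and $x$, and
$\int S_k(z,y)\,d\mu(z)=1$ for all $k$ and $y$.
\end{defn}

This is weaker than \cite[Definition 2.3]{yz}, which also asks for a second
difference estimate and for normalization in the other variable. By \eqref{2.4},
the kernels of $P_\dz$ with $\dz\equiv2^{-k}$ give an example of every order. From
now on, $\rho$ is admissible, $\{S_k\}$ is as in Definition \ref{d2.3} and
$0<\bz,\gz<\ez<\ez_1\wedge\ez_2$. By the example, any $\ez\in(0,1)$ is possible.

\begin{defn}
For $f\in(\cg^\ez_0(\bz,\gz))'$, put $S_kf(x)\equiv\langle f,S_k(x,\cdot)\rangle$ and
\begin{align*}
S^+_\rho f(x)&\equiv\sup\{|S_kf(x)|:\ 2^{-k}<\rho(x)\},\\
G_\rho f(x)&\equiv\sup\{|\langle f,\vz\rangle|:\ \vz\in\cg^\ez_0(\bz,\gz),\
\|\vz\|_{x,t}\le1,\ 0<t<\rho(x)\}.
\end{align*}
Define $S^+f$ and $Gf$ in the same way with $\rho$ replaced by $\fz$. The spaces
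$H^1_\rho(\cx)$ and $H^1(\cx)$ consist of those $f$ for which
$\|f\|_{H^1_\rho(\cx)}\equiv\|G_\rho f\|_1$ and $\|f\|_{H^1(\cx)}\equiv\|Gf\|_1$,
respectively, are finite.
\end{defn}

Clearly $S^+_\rho f\ls G_\rho f$, and $S^+f\ls Gf\ls Mf$ for $f\in L^1(\cx)$. Integrals
of maximal functions may be read as upper integrals throughout.

\begin{defn}
Let $q\in(1,\fz]$ and let $a$ be supported in $B(x,r)$ with
$\|a\|_q\le[V_r(x)]^{1/q-1}$. Then $a$ is a \emph{$(1,q)$-atom} if $\int a\,d\mu=0$. It
is a \emph{$(1,q)_\rho$-atom} if either $\rho(x)/4\le r<\rho(x)$, or $r<\rho(x)/4$ and
$\int a\,d\mu=0$. The space $H^{1,q}_\rho(\cx)$ consists of the sums $\sum_j\lz_ja_j$
with $(1,q)_\rho$-atoms $a_j$ and $\sum_j|\lz_j|<\fz$, and is normed by the infimum of
$\sum_j|\lz_j|$.
\end{defn}

Such sums converge in $L^1(\cx)$, hence as distributions, so $H^{1,q}_\rho(\cx)$
does not depend on $\ez$, $\bz$ and $\gz$. In the next two lemmas $\bz=\gz=\ez$ is
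also allowed.

\begin{lem}\label{l2.3}
If $\Lambda\equiv[t+u+d(x,y)]/(t\wedge u)$, then
$\|\vz\|_{x,t}\ls\Lambda^{n+3}\|\vz\|_{y,u}$.
\end{lem}

\begin{proof}
The numbers $D\equiv t+d(x,z)$ and $D'\equiv u+d(y,z)$ differ by a factor of at most
$\Lambda$, as do $t$ and $u$. Hence $p_u^\gz(y,z)\ls\Lambda^{n+2}p_t^\gz(x,z)$, which
gives the size condition. Let $d(z,z')\le D/2$. If $d(z,z')\le D'/2$, use the
regularity of $\vz$ and $1/D'\le\Lambda/D$. Otherwise $d(z,z')/D\ge1/(2\Lambda)$, and
the size condition at $z$ and $z'$ suffices.
\end{proof}

Let $R_k\equiv I-S_k^\ast$, that is,
$R_k\vz(y)\equiv\vz(y)-\int S_k(z,y)\vz(z)\,d\mu(z)$.

\begin{lem}\label{l2.4}
There is a constant $C_0$ such that, if $u\equiv2^{-k}\le t$ and $\|\vz\|_{x,t}\le1$, then
$$\|R_k\vz\|_{x,t}\le C_0\qquad\text{and}\qquad
|R_k\vz|\le C_0(u/t)^\bz p_t^\gz(x,\cdot).$$
\end{lem}

\begin{proof}
Fix $y$, and put $D\equiv t+d(x,y)$ and $w\equiv p_t^\gz(x,y)\sim(t/D)^\gz/V_D(y)$. It
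suffices to show that
\begin{equation}\label{2.5}
|R_k\vz(y)|\ls(u/t)^\bz w,\qquad|R_k\vz(y)-R_k\vz(y')|\ls(s/D)^\bz w
\end{equation}
for $s\equiv d(y,y')\le D/4$, since for $D/4<s\le D/2$ the second bound follows from
the first. Write $\vz=\vz(y)+g+h$ with $h\equiv\vz\chi_{\cx\setminus B(y,D/2)}$. As
$R_k1=0$, we may prove \eqref{2.5} for $g$ and $h$ separately.

We have $h(y)=h(y')=0$ and $\|h\|_1\ls1$. For $d(z,y)\ge D/2$,
$$|S_k(z,y)|\ls(u/D)^{\ez_2}/V_D(y)\ls(u/t)^\bz w,\qquad
|S_k(z,y)-S_k(z,y')|\ls(s/D)^\bz w.$$
This proves \eqref{2.5} for $h$.

Next, $|g(z)|\ls[d(z,y)/D]^\bz w$ for all $z\in\cx$. By \eqref{2.1} with the exponent
$\ez_2-\bz$, we have $\int p_u^{\ez_2}(z,y')[d(z,y')]^\bz\,d\mu(z)\ls u^\bz$, and therefore
$|R_kg(y')|\ls[(s+u)/D]^\bz w$. This gives the first bound for $g$ (take $y'=y$), and
also the second when $s\ge u/2$. When $s<u/2$, the regularity of $S_k$ yields
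$$|R_kg(y)-R_kg(y')|\ls|g(y')|+(s/u)^\bz\int p_u^{\ez_2}(z,y)|g(z)|\,d\mu(z)
\ls(s/D)^\bz w,$$
and Lemma \ref{l2.4} is proved.
\end{proof}

As in \cite[Lemma 3.1]{yz}, weak compactness reduces matters to integrable functions.

\begin{lem}\label{l2.5}
If $f\in(\cg^\ez_0(\bz,\gz))'$ and $S^+_\rho f\in L^1(\cx)$, then $f\in L^1(\cx)$ and
$|f|\le S^+_\rho f$ almost everywhere.
\end{lem}

\begin{proof}
A bounded sequence $\{\vz_j\}$ in $\cg(\ez,\ez)$ which tends to zero uniformly tends to
zero in $\cg(\bz,\gz)$. Indeed, for $y\notin B(o,R)$ both conditions hold with
constant $O(R^{\gz-\ez})$; on $B(o,R)$ the weight is bounded below, and
$|\vz_j(y)-\vz_j(y')|\ls\|\vz_j\|_\fz^{1-\bz/\ez}[d(y,y')]^\bz$. This has three
consequences in $\cg^\ez_0(\bz,\gz)$. First, the boundedly supported
$\vz\in\cg(\ez,\ez)$ are dense, as one sees on multiplying by
$1\wedge(2-d(o,\cdot)/j)_+$. Second, $R_k\vz\to0$ for such $\vz$, by Lemma \ref{l2.4}.
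Third, the map $z\mapsto S_k(z,\cdot)$, which is bounded on bounded sets by Lemma
\ref{l2.3}, is continuous. Thus, for such $\vz$, we may apply $f$ to the Bochner
integral $\int\vz(z)S_k(z,\cdot)\,d\mu(z)$ and obtain
$$\int\vz\,S_kf\,d\mu=\langle f,\vz-R_k\vz\rangle\to\langle f,\vz\rangle
\qquad(k\to\fz).$$
Write $\chi_{\{\rho>2^{-k}\}}S_kf=v_kS^+_\rho f$ with $|v_k|\le1$, and let $v$ be a
weak-$\ast$ cluster point of $\{v_k\}_{k\in\nn}$ in $L^\fz(\cx)$. For large $k$, we have
$\rho>2^{-k}$ on the support of $\vz$. Hence
$\langle f,\vz\rangle=\int\vz\,vS^+_\rho f\,d\mu$, and $f=vS^+_\rho f$ by density.
\end{proof}

\section{Atomic characterization of $H^1_\rho(\cx)$}\label{s3}

Let $Kf(z)\equiv\int K(z,y)f(y)\,d\mu(y)$, where the measurable kernel satisfies, for
some $A\ge1$ and all $y,z\in\cx$,
\begin{equation}\label{3.1}
|K(z,y)|\le\frac{A\,\chi_{\{d(z,y)\le A\rho(y)\}}}{V_{\rho(y)}(y)},\qquad
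\int K(z,y)\,d\mu(z)=1.
\end{equation}
Then $K$ is bounded on $L^1(\cx)$. Both $P_{\rho_0}$ and the operator $K_\rho$ of
\cite[Proposition 3.1]{yz} are of this form. Put $\tz\equiv\bz\wedge(\nu\gz)$.

\begin{prop}\label{p3.1}
For all $f\in L^1(\cx)$,
$$\|G(f-Kf)-G_\rho f\|_1+\|S^+(f-Kf)-S^+_\rho f\|_1\ls\|f\|_1.$$
\end{prop}

\begin{proof}
Let $\|\vz\|_{x,t}\le1$ and $K^\ast\vz(y)\equiv\int K(z,y)\vz(z)\,d\mu(z)$. We claim that
\begin{equation}\label{3.2}
\big|\chi_{\{t\ge\rho(x)\}}\vz(y)-K^\ast\vz(y)\big|\ls p^\tz_{\rho(y)}(y,x).
\end{equation}
Write $s\equiv\rho(y)$ and $d\equiv d(x,y)$. If $d\le2As$, then $\rho(x)\sim s$, and both
terms on the left are $\ls1/V_s(y)$, the second because $\|\vz\|_1\ls1$. Let $d>2As$,
so that $K(z,y)\ne0$ implies $d(z,y)\le As<d/2$. If $t\ge\rho(x)$, then \eqref{3.1} and
the regularity of $\vz$ bound the left side by $C(s/d)^\bz/V(x,y)$. If $t<\rho(x)$,
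then the size of $\vz$ and Lemma \ref{l2.1}(ii) bound it by
$C[\rho(x)/d]^\gz/V(x,y)\ls(s/d)^{\nu\gz}/V(x,y)$. This proves \eqref{3.2}.

Integrating against $f$, we obtain
$$\big|\langle f-Kf,\vz\rangle-\chi_{\{t<\rho(x)\}}\langle f,\vz\rangle\big|
\ls\int p^\tz_{\rho(y)}(y,x)|f(y)|\,d\mu(y).$$
By \eqref{2.1}, the integral in $x$ of the right side is $\ls\|f\|_1$. It remains to
take suprema over the pairs $(\vz,t)$ which define $G$, or over the pairs
$(S_k(x,\cdot),2^{-k})$.
\end{proof}

Lemma \ref{l2.5} gives $\|f\|_1\ls\|G_\rho f\|_1$, so Proposition \ref{p3.1} has the
following immediate consequence.

\begin{thm}\label{t3.1}
Let $K$ satisfy \eqref{3.1}. Then $f\in H^1_\rho(\cx)$ if and only if $f\in L^1(\cx)$
and $f-Kf\in H^1(\cx)$; moreover,
$\|f\|_{H^1_\rho(\cx)}\sim\|f\|_1+\|f-Kf\|_{H^1(\cx)}$.
\end{thm}

We next construct atoms in the global space.

\begin{prop}\label{p3.2}
If $f,\,Gf\in L^1(\cx)$, then $f=\sum_j\lz_ja_j$ in $L^1(\cx)$, where the $a_j$ are
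$(1,\fz)$-atoms and $\sum_j|\lz_j|\ls\|f\|_1+\|Gf\|_1$.
\end{prop}

\begin{proof}
Assume that $f\ne0$. By outer regularity, there are open sets
$\Omega_j\supset\{|f|+Gf>2^j\}$, $j\in\zz$, with
\begin{equation}\label{3.3}
\sum_j2^j\mu(\Omega_j)\ls\|f\|_1+\|Gf\|_1.
\end{equation}
Replacing $\Omega_j$ by $\bigcup_{l\ge j}\Omega_l$, we may assume that they decrease. As
$\mu(\cx)=\fz$, we have $\Omega_j\ne\cx$. Apply Lemma \ref{l2.2} and \eqref{2.3} to
$\dz_j\equiv d(\cdot,\cx\setminus\Omega_j)$, and denote the results by
$B^j_i=B(x_i^j,r_i^j)$, $\psi^j_i$, $m^j_i$ and $P_j$. The ball $B(x_i^j,3r_i^j)$ contains a
point outside $\Omega_j$, so \eqref{2.4} gives
\begin{equation}\label{3.4}
\left|\int f\psi\,d\mu\right|\ls2^j\mu(B^j_i)\quad\text{for every bump $\psi$ on $B^j_i$}.
\end{equation}
In particular, $|m_i^j(f)|\ls2^j$ and $\|P_jf\|_\fz\ls2^j$. Define
\begin{equation}\label{3.5}
h^j_i\equiv P_{j+1}(f\psi^j_i)-m^j_i(f)\psi^j_i.
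\end{equation}
Since $P_{j+1}$ preserves integrals, $\int h^j_i\,d\mu=0$. Since $P_{j+1}$ fixes
$f\chi_{\cx\setminus\Omega_j}$, we have $\sum_ih^j_i=P_{j+1}f-P_jf$ in $L^1(\cx)$. If
$B^{j+1}_l$ meets $B^j_i$, then $\dz_{j+1}\le\dz_j$ gives $r^{j+1}_l<3r^j_i$. Hence $h^j_i$ is
supported in $B(x_i^j,8r_i^j)$, and $\psi^j_i\psi^{j+1}_l$ is a bump on $B^{j+1}_l$, so that
$|m_l^{j+1}(f\psi_i^j)|\ls2^j$ by \eqref{3.4}. As $|f|\le2^{j+1}$ outside $\Omega_{j+1}$, it
follows that $|h^j_i|\ls2^j$.

Thus $h^j_i$ is $C2^j\mu(B^j_i)$ times a $(1,\fz)$-atom, and \eqref{3.3} bounds the sum of
these coefficients. Finally, $\sum_{j,i}h^j_i=f$, because $P_jf\to0$ uniformly as
$j\to-\fz$ and $\|f-P_jf\|_1\le2\int_{\Omega_j}|f|\,d\mu\to0$ as $j\to\fz$.
\end{proof}

In the rest of this section, $B_i$ and $\psi_i$ refer to $\dz\equiv\rho_0$. Since
$\rho_0\le\rho\ls\rho_0$, a bounded function $g$ supported in $B_i$ is
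$C\mu(B_i)\|g\|_\fz$ times a $(1,\fz)_\rho$-atom on $B(x_i,\rho(x_i)/2)$.

\begin{lem}\label{l3.1}
Let $b$ be supported in $B(x,r)$ with $|b|\le1/V_r(x)$, and suppose that
$\int b\,d\mu=0$ or $r\ge\rho(x)$. Then $b$ is a finite sum $\sum_j\lz_ja_j$ with
$(1,\fz)_\rho$-atoms $a_j$, continuous if $b$ is, and $\sum_j|\lz_j|\ls1$.
\end{lem}

\begin{proof}
If $r<\rho(x)$, then $b$ is such an atom. Otherwise write $b=\sum_ib\psi_i$. The finitely
many $B_i$ which meet $B(x,r)$ lie in $B(x,6r)$, so the sum of their measures is
$\ls V_r(x)$.
\end{proof}

\begin{thm}\label{t3.2}
For every $q\in(1,\fz]$, $H^1_\rho(\cx)=H^{1,q}_\rho(\cx)$ with equivalent norms. In
particular, $H^1_\rho(\cx)$ does not depend on $\ez$, $\bz$ and $\gz$.
\end{thm}

\begin{proof}
Let $f\in H^1_\rho(\cx)$ and $K\equiv P_{\rho_0}$. By Theorem \ref{t3.1}, Proposition
\ref{p3.2} and Lemma \ref{l3.1}, $\|f-Kf\|_{H^{1,\fz}_\rho(\cx)}\ls\|f\|_{H^1_\rho(\cx)}$.
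Moreover, $Kf=\sum_im_i(f)\psi_i$ is already an atomic decomposition, with
$\sum_i|m_i(f)|\mu(B_i)\ls\|f\|_1$. Since $(1,\fz)_\rho$-atoms are $(1,q)_\rho$-atoms,
$\|f\|_{H^{1,q}_\rho(\cx)}\ls\|f\|_{H^1_\rho(\cx)}$.

For the converse, it suffices to show that $\|G_\rho a\|_1\ls1$ for a $(1,q)_\rho$-atom
$a$ on $B(y,r)$. The integral over $B(y,4r)$ is $\ls1$ by $G_\rho a\ls Ma$ and H\"older's
inequality. Let $d\equiv d(x,y)\ge4r$. If $r<\rho(y)/4$, cancellation gives
$G_\rho a(x)\ls(r/d)^\bz/V(x,y)$. Otherwise $\rho(y)\le4r\le d$, and the size condition and
Lemma \ref{l2.1}(ii) give $G_\rho a(x)\ls[\rho(x)/d]^\gz/V(x,y)\ls(r/d)^{\nu\gz}/V(x,y)$.
In both cases $G_\rho a(x)\ls p_r^\tz(y,x)$, and \eqref{2.1} finishes the proof of
Theorem \ref{t3.2}.
\end{proof}

\section{Radial maximal characterization of $H^1_\rho(\cx)$}\label{s4}

\begin{thm}\label{t4.1}
Let $\rho$ be admissible, let $\{S_k\}_{k\in\zz}$ be an approximation of the identity
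of order $(\ez_1,\ez_2)$, and let $0<\bz,\gz<\ez<\ez_1\wedge\ez_2$. A distribution
$f\in(\cg^\ez_0(\bz,\gz))'$ belongs to $H^1_\rho(\cx)$ if and only if
$S^+_\rho f\in L^1(\cx)$, and $\|f\|_{H^1_\rho(\cx)}\sim\|S^+_\rho f\|_1$.
\end{thm}

The theorem follows from a pointwise inequality of Uchiyama type, in which $\rho$
does not appear.

\begin{prop}\label{p4.1}
There is an $r\in(0,1)$ such that $Gf\ls\{M([S^+f]^r)\}^{1/r}$ for all $f\in L^1(\cx)$.
\end{prop}

\begin{proof}
Fix $x\in\cx$ and $t>0$. We have to estimate
$$N\equiv\sup\left\{\left|\int f\vz\,d\mu\right|:\ \|\vz\|_{x,t}\le1\right\}
\le\frac{\|f\|_1}{V_t(x)}<\fz.$$
Choose $m\in\nn$ with $C_02^{-m\bz}\le1/2$ and $k\in\zz$ with $t/2<2^{-k}\le t$. Given
$\vz_0$ with $\|\vz_0\|_{x,t}\le1$, define $\vz_i\equiv R_{k+im}\vz_{i-1}$ for $i\ge1$. By
Lemma \ref{l2.4} and induction,
$$\|\vz_i\|_{x,t}\le C_0^i,\qquad
|\vz_i|\le C_0^i2^{-im\bz}p_t^\gz(x,\cdot)\le2^{-i}p_t^\gz(x,\cdot).$$
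Hence $\vz_0=\sum_{i\ge1}(\vz_{i-1}-\vz_i)=\sum_{i\ge1}S^\ast_{k+im}\vz_{i-1}$, with uniform
convergence. Integrating against $f$ and using Fubini's theorem, we obtain
\begin{equation}\label{4.1}
N\le\sum_{i=1}^\fz2^{1-i}\int|S_{k+im}f(y)|\,p_t^\gz(x,y)\,d\mu(y).
\end{equation}

Now $|S_{k+im}f(y)|\le S^+f(y)$, and also, by Lemma \ref{l2.3},
$$|S_{k+im}f(y)|\le N\|S_{k+im}(y,\cdot)\|_{x,t}
\ls N\left[2^{im}\,\frac{t+d(x,y)}t\right]^{n+3}.$$
Define $r$ by $(n+3)(1-r)=\frac1{2m}\wedge\frac\gz2$. The geometric mean of the two bounds,
with weights $r$ and $1-r$, gives
$$|S_{k+im}f(y)|\ls[S^+f(y)]^rN^{1-r}\,2^{i/2}\left[\frac{t+d(x,y)}t\right]^{\gz/2}.$$
Inserting this in \eqref{4.1} and using \eqref{2.1}, we find that
$$N\ls N^{1-r}\sum_{i=1}^\fz2^{-i/2}\int[S^+f(y)]^rp_t^{\gz/2}(x,y)\,d\mu(y)
\ls N^{1-r}M([S^+f]^r)(x).$$
Since $N<\fz$, it follows that $N^r\ls M([S^+f]^r)(x)$ uniformly in $t$, which proves
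Proposition \ref{p4.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4.1}]
We know that $S^+_\rho f\ls G_\rho f$. Conversely, let $S^+_\rho f\in L^1(\cx)$. By Lemma
\ref{l2.5}, $f\in L^1(\cx)$ and $\|f\|_1\le\|S^+_\rho f\|_1$. Put $g\equiv f-P_{\rho_0}f$.
Proposition \ref{p4.1} and the boundedness of $M$ on $L^{1/r}(\cx)$ give
$\|Gg\|_1\ls\|S^+g\|_1$. Applying Proposition \ref{p3.1} twice, we conclude that
$$\|G_\rho f\|_1\ls\|Gg\|_1+\|f\|_1\ls\|S^+g\|_1+\|f\|_1
\ls\|S^+_\rho f\|_1+\|f\|_1\ls\|S^+_\rho f\|_1.$$
This proves Theorem \ref{t4.1} and, with Theorem \ref{t3.2}, all of \eqref{1.1}.
\end{proof}

\begin{rem}
The exponent $r$ above depends on $C_0$ and may be close to $1$. This costs nothing
for $H^1$, but the argument does not give the full range of $p<1$ that reproducing
formulae give for $H^p$ in \cite{yz2,hh}. Like \cite{yz}, and unlike \cite{u,mmv}, it
uses the normalization of the kernels.
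\end{rem}

\section{Some applications}\label{s5}

\subsection{Finite atomic decompositions}

Let $H^{1,q}_{\rho,\fin}(\cx)$ be the space of finite sums $\sum_j\lz_ja_j$, where the
$a_j$ are $(1,q)_\rho$-atoms, required to be continuous when $q=\fz$. Let
$\|\cdot\|_\fin$ be the infimum of $\sum_j|\lz_j|$ over such finite representations.
Results of the following kind go back to Meda, Sj\"ogren and Vallarino \cite{msv};
see also \cite{mm}. We deduce this one by smoothing an infinite decomposition.

\begin{thm}\label{t5.1}
Let $q\in(1,\fz]$. Then $\|f\|_\fin\sim\|f\|_{H^1_\rho(\cx)}$ for all
$f\in H^{1,q}_{\rho,\fin}(\cx)$.
\end{thm}

\begin{proof}
By Theorem \ref{t3.2}, $\|f\|_{H^1_\rho(\cx)}\ls\|f\|_\fin$, and $f=\sum_{j\ge1}\lz_ja_j$ with
$(1,\fz)_\rho$-atoms $a_j$ and $\sum_j|\lz_j|\ls\|f\|_{H^1_\rho(\cx)}$. For $\sz\in(0,1]$, let
$B_i$, $\psi_i$, $m_i$ and $P$ correspond to $\dz\equiv\sz\rho_0$. Write
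$$f=(f-Pf)+\sum_{j=1}^J\lz_jPa_j+Pg_J,\qquad g_J\equiv f-\sum_{j=1}^J\lz_ja_j.$$
We estimate the three terms, starting with the last.

The function $g_J$ has bounded support and $\psi_i/V_{\rho(x_i)/2}(x_i)$ is a continuous
$(1,\fz)_\rho$-atom. Hence $\|Pg_J\|_\fin\ls\sz^{-n}\|g_J\|_1$, which tends to zero as
$J\to\fz$.

Let $a$ be a $(1,\fz)_\rho$-atom on $B(x,r)$ and $R\equiv r+\dz(x)$. Then $Pa$ is
continuous, is supported in $B(x,4R)$, and has integral zero unless $4R\ge\rho(x)$.
Also $|Pa|\ls1/V_R(x)$. This follows from $\|Pa\|_\fz\le\|a\|_\fz$ if $r\ge\dz(x)/2$;
otherwise every $B_i$ meeting $B(x,r)$ has $r_i\sim R$, and it follows from
$\|a\|_1\le1$. By Lemma \ref{l3.1}, $\|Pa\|_\fin\ls1$ uniformly in $\sz$.

Finally, $f-Pf=\sum_i[f-m_i(f)]\psi_i$, summed over the finitely many $B_i$ which meet
the support of $f$. They lie in a ball $B$ independent of $\sz$. Each term has
integral zero and $r_i<\rho(x_i)$, so $\|f-Pf\|_\fin\le\omega_\sz(f)$, where, with the same
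indices,
$$\omega_\sz(g)\equiv\sum_i[\mu(B_i)]^{1-1/q}\|[g-m_i(g)]\psi_i\|_q.$$
If $g$ is bounded and continuous, then
$\omega_\sz(g)\le\int_B\sum_i\chi_{B_i}\operatorname{osc}_{B_i}g\,d\mu\to0$ as $\sz\to0$, by
dominated convergence. If $q<\fz$, H\"older's inequality gives
$\omega_\sz(g)\ls[\mu(B)]^{1-1/q}\|g\|_q$, so $\omega_\sz(g)\to0$ for all $g\in L^q(\cx)$ by
density. In either case $\omega_\sz(f)\to0$. Letting first $J\to\fz$ and then $\sz\to0$,
we obtain $\|f\|_\fin\ls\sum_j|\lz_j|$, as required.
\end{proof}

\subsection{Kernels of Schr\"odinger type}

The next theorem is the form in which \eqref{1.1} is applied to heat semigroups in
\cite[Section 5]{yz}. As there, it follows from Theorem \ref{t4.1} by comparing kernels.

\begin{thm}\label{t5.2}
Let $\{\wz T_t\}_{t>0}$ satisfy Definition \ref{d2.3} with $t$ in place of $2^{-k}$. Let
$\{T_t\}_{t>0}$ be integral operators whose kernels satisfy, for some $\az_1,\az_2,\az_3>0$,
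$$|T_t(x,y)|\ls\left[\frac{\rho(x)}{t+\rho(x)}\right]^{\az_3}p_t^{\az_2}(x,y),\qquad
|T_t(x,y)-\wz T_t(x,y)|\ls\left[\frac t{t+\rho(x)}\right]^{\az_1}p_t^{\az_2}(x,y).$$
Put $T^+f\equiv\sup_{t>0}|T_tf|$ and $T^+_\rho f(x)\equiv\sup_{0<t<\rho(x)}|T_tf(x)|$. Then,
for all $f\in L^1(\cx)$ and with infinite values allowed,
$\|f\|_{H^1_\rho(\cx)}\sim\|T^+f\|_1\sim\|T^+_\rho f\|_1$.
\end{thm}

\begin{proof}
Write $s\equiv\rho(y)$, $d\equiv d(x,y)$ and $\az\equiv\az_2\wedge\az_3$. We claim that, for
all $t>0$,
\begin{equation}\label{5.1}
\big|T_t(x,y)-\chi_{\{t<\rho(x)\}}\wz T_t(x,y)\big|
\ls\sum_{j=0}^\fz2^{-j\az_1}p^{\nu\az}_{2^{-j}s}(y,x).
\end{equation}
If $d\ge s$, the left side is $\ls[\rho(x)/d]^\az/V(x,y)$, and the term $j=0$ suffices by
Lemma \ref{l2.1}(ii). If $d<s$, then $\rho(x)\sim s$. In this case the left side is
$\ls1/V_s(y)$ when $t\ge\rho(x)\wedge s$, and for smaller $t$ it is controlled by the
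term with $2^{-j}s\sim t$.

Define $\wz T^+_\rho$ in the same way as $T^+_\rho$. By \eqref{5.1} and \eqref{2.1}, both
$T^+f$ and $T^+_\rho f$ are within $C\|f\|_1$ of $\wz T^+_\rho f$ in $L^1(\cx)$. With
$S_k\equiv\wz T_{2^{-k}}$ we have $S^+_\rho f\le\wz T^+_\rho f\ls G_\rho f$, so Theorem
\ref{t4.1} gives
$$\|T^+_\rho f\|_1\le\|T^+f\|_1\ls\|f\|_{H^1_\rho(\cx)}\ls\|T^+_\rho f\|_1+\|f\|_1.$$
If $T^+_\rho f\in L^1(\cx)$, then Lemma \ref{l2.5}, applied to the admissible function
$\sz\rho$ with $\sz\in(0,1)$, shows that
$|f|\le S^+_{\sz\rho}f\le T^+_\rho f+C\sz^{\az_1}Mf$ almost everywhere. Letting $\sz\to0$
gives $\|f\|_1\le\|T^+_\rho f\|_1$, and Theorem \ref{t5.2} follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bdl} T. A. Bui, X. T. Duong and F. K. Ly, Maximal function
characterizations for new local Hardy type spaces on spaces of homogeneous type,
arXiv:1609.00176.

\bibitem{dz} J. Dziuba\'nski and J. Zienkiewicz, Hardy space $H^1$ associated to
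Schr\"odinger operator with potential satisfying reverse H\"older inequality,
Rev. Mat. Iberoamericana 15 (1999), 279--296.

\bibitem{fs} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables,
Acta Math. 129 (1972), 137--193.

\bibitem{g} D. Goldberg, A local version of real Hardy spaces, Duke Math. J. 46
(1979), 27--42.

\bibitem{gly1} L. Grafakos, L. Liu and D. Yang, Maximal function characterizations
of Hardy spaces on RD-spaces and their applications, Sci. China Ser. A 51 (2008),
2253--2284.

\bibitem{gly2} L. Grafakos, L. Liu and D. Yang, Radial maximal function
characterizations for Hardy spaces on RD-spaces, Bull. Soc. Math. France 137
(2009), 225--251.

\bibitem{hmy} Y. Han, D. M\"uller and D. Yang, A theory of Besov and
Triebel--Lizorkin spaces on metric measure spaces modeled on
Carnot--Carath\'eodory spaces, Abstr. Appl. Anal. 2008, Art. ID 893409.

\bibitem{hh} Z. He, Y. Han, J. Li, L. Liu, D. Yang and W. Yuan, A complete
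real-variable theory of Hardy spaces on spaces of homogeneous type,
arXiv:1803.10394.

\bibitem{hyy} Z. He, D. Yang and W. Yuan, Real-variable characterizations of local
Hardy spaces on spaces of homogeneous type, arXiv:1908.01911.

\bibitem{h} J. Heinonen, Lectures on Analysis on Metric Spaces, Springer, New York,
2001.

\bibitem{la} R. H. Latter, A characterization of $H^p({\mathbb R}^n)$ in terms of
atoms, Studia Math. 62 (1978), 93--101.

\bibitem{llww} J. Li, C.-W. Liang, B. D. Wick and L. Wu, Fefferman--Stein
distribution inequalities on products of spaces of homogeneous type,
arXiv:2612.33986.

\bibitem{ms} R. A. Mac\'ias and C. Segovia, A decomposition into atoms of
distributions on spaces of homogeneous type, Adv. Math. 33 (1979), 271--309.

\bibitem{mmv} A. Martini, S. Meda and M. Vallarino, Maximal characterisation of
local Hardy spaces on locally doubling manifolds, arXiv:2103.03016.

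\bibitem{mm} G. Mauceri and S. Meda, Equivalence of norms on finite linear
combinations of atoms, arXiv:0910.5313.

\bibitem{msv} S. Meda, P. Sj\"ogren and M. Vallarino, On the $H^1$-$L^1$ boundedness
of operators, Proc. Amer. Math. Soc. 136 (2008), 2921--2931.

\bibitem{sy} L. Song and L. Yan, Maximal function characterizations for Hardy
spaces associated to nonnegative self-adjoint operators on spaces of homogeneous
type, arXiv:1605.07701.

\bibitem{st} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture
Notes in Math. 1381, Springer, Berlin, 1989.

\bibitem{u} A. Uchiyama, A maximal function characterization of $H^p$ on the space
of homogeneous type, Trans. Amer. Math. Soc. 262 (1980), 579--592.

\bibitem{yz2} D. Yang and Y. Zhou, Radial maximal function characterizations of
Hardy spaces on RD-spaces and their applications, Math. Ann. 346 (2010), 307--333.

\bibitem{yz} D. Yang and Y. Zhou, Localized Hardy spaces $H^1$ related to admissible
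functions on RD-spaces and applications to Schr\"odinger operators, Trans. Amer.
Math. Soc. 363 (2011), 1197--1239; arXiv:0903.4581.

\end{thebibliography}

\end{document}
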